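\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Abest}{\mathbb A}
\newcommand{\Bbest}{\mathbb B}
\newcommand{\scriptg}{\mathcal G}
\newcommand{\scriptp}{\mathcal P}
\newcommand{\zero}{\mathbf 0}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Rank}{rank}

\begin{document}

\title[A Short Proof of Christ's Theorem]
{A Short Proof of Christ's Theorem \\ on H\"older-Brascamp-Lieb Inequalities \\
for Discrete Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G,G_1,\dots,G_m$ be Abelian groups, not necessarily finitely generated, and let
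$\phi_j:G\to G_j$ be homomorphisms. Following Christ \cite{christ}, we call
$\scriptg=(\phi_j:G\to G_j)$ an Abelian group HBL datum. Together with exponents
$s=(s_1,\dots,s_m)\in[0,1]^m$, it gives rise to the inequality
\begin{equation}\label{main}
\sum_{x\in G}\prod_j f_j(\phi_j(x))\le C\prod_j\norm{f_j}_{1/s_j}
\end{equation}
for nonnegative functions $f_j$ on $G_j$. Christ proved that, under a necessary condition
on ranks, the best constant $C$ is found by testing on finite subgroups. This paper gives a
short, self-contained proof of that theorem in its full generality.

In Euclidean spaces the best constant is found by testing on Gaussians \cite{lieb}, and its
finiteness was characterized by Bennett, Carbery, Christ and Tao \cite{BCCT08,BCCT10}. The
second of these papers also characterizes finiteness for finitely generated Abelian groups.
Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY} showed that in the absence of torsion
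the constant is $1$ or $\infty$. The proof in \cite{christ} handles finite groups by induction,
using factorization, interpolation, and the extreme points of a polytope of exponents. It
then invokes \cite{CDKSY}, which rests on a further induction through critical subgroups.

Parts of the theorem have since received other proofs. For finite groups there are the
convolution argument of Bennett and Jeong \cite{BJ}, which does not require commutativity,
and the entropic doubling argument of Lau and Nair \cite{LN}. Both work with an extremizer,
and both need a separate treatment of the torsion-free part in order to yield the whole theorem.
Brakensiek, Chen, Dhar and Zhang \cite{BCDZ} gave a streamlined entropic version of the
argument of \cite{CDKSY}, stated for vector spaces over finite fields; it proceeds by a double
induction, varying the exponents until a subspace becomes critical. An extension of the theory to
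locally compact Abelian groups is due to Bennett and Cowling \cite{BC}.

Here one lemma, Lemma~\ref{lemma:key}, takes the place of both the finite and the torsion-free
theorems. It involves neither the maps $\phi_j$ nor the exponents. There is no induction,
interpolation, or extremizing function, and we assume only the basic properties of Shannon
entropy and the structure of finitely generated Abelian groups.

Several ingredients are borrowed. The passage from entropy to \eqref{main} is the duality of
Carlen and Cordero-Erausquin \cite{CCE}. Following the minimizers of a submodular function as a
penalty parameter varies is the method of principal partitions, a relative of the
Harder-Narasimhan filtration; Lemma~\ref{lemma:key} is an analogue, for subgroups in place of
subsets, of Fujishige's construction of the lexicographically optimal base of a polymatroid
\cite{fujishige}. The submodularity of functionals combining coset entropy with dimension was
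exploited, for another purpose, by Ford, Green and Koukoulopoulos \cite{FGK}. Our contribution
is to show that these ideas lead to Proposition~\ref{prop:replace}, and through it to Christ's theorem.

\subsection{Notations}
Norms are taken with respect to counting measure, and $\norm{f}_{1/0}$ means $\sup|f|$.
We write $|E|$ for cardinality, $K\le G$ for the subgroup relation, $\zero$ for the trivial
subgroup, and $\Rank(K)$ for the dimension of $K\otimes\mathbb Q$.
A \emph{step family} of subgroups is a family $(K_t)$ indexed by an interval, and constant on
each piece of some partition of that interval into finitely many subintervals.

All random variables take only finitely many values. If $Y$ has probability mass function $q$,
its entropy is $\Ent(Y)=-\EE\log q(Y)$. Conditional entropy is $\Ent(Y\mid Z)=\Ent(Y,Z)-\Ent(Z)$.

\subsection{Basic definitions}
We keep the symbols of \cite{christ}.

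\begin{definition}
$\Bbest(\scriptg,s)$ is the smallest $C$ for which \eqref{main} holds for all nonnegative
$f_j\in L^{1/s_j}(G_j)$, and is $\infty$ if there is no such finite $C$.
\end{definition}

\begin{definition}
$\Abest(\scriptg,s)\in[1,\infty]$ is the supremum, over finite subgroups $F\le G$, of
\[ A(F,s)=|F|\prod_j|\phi_j(F)|^{-s_j}. \]
\end{definition}

\begin{definition}
A tuple $s\in[0,1]^m$ belongs to $\scriptp(\scriptg)$ if each $L\le G$ of finite rank satisfies
\[ \Rank(L)\le\sum_j s_j\Rank(\phi_j(L)). \]
\end{definition}

\subsection{The theorem}

\begin{theorem}[Christ \cite{christ}]\label{thm:main}
Let $\scriptg$ be an Abelian group HBL datum and let $s\in[0,1]^m$.
If $s\in\scriptp(\scriptg)$ then
\begin{equation}\label{BequalsA} \Bbest(\scriptg,s)=\Abest(\scriptg,s). \end{equation}
In the other direction, suppose that $C<\infty$ and that every nonempty finite $E\subset G$ satisfies
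\begin{equation}\label{sets} |E|\le C\prod_j|\phi_j(E)|^{s_j}. \end{equation}
Then $s\in\scriptp(\scriptg)$ and $C\ge\Abest(\scriptg,s)$.
\end{theorem}

When $G$ is finite all ranks vanish, so \eqref{BequalsA} holds for every $s\in[0,1]^m$.

\subsection{Replacing a random variable by subgroups}
The next statement trades a random variable for a family of subgroups whose total size equals
its entropy, in such a way that no homomorphic image becomes larger.

\begin{proposition}\label{prop:replace}
Let $X$ be a random element of an Abelian group $G$, and set $\tau=\Ent(X)$. There exist step
families $(F_t)$ of finite subgroups and $(L_t)$ of finitely generated subgroups of $G$
such that for every homomorphism $\phi$ from $G$ to an Abelian group,
\begin{equation}\label{replace}
\Ent(\phi(X))\ \ge\ \int_0^1\log|\phi(F_t)|\,dt+\int_0^\tau\Rank(\phi(L_t))\,dt,
\end{equation}
with equality when $\phi$ is the identity.
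\end{proposition}

For instance, let $X$ be uniform on $\{1,\dots,a\}\times\{1,\dots,b\}\subset\ZZ^2$ with $a\ge b$.
Then $F_t=\zero$, and one can take $L_t=\ZZ^2$ for $t<\log b$, $L_t=\ZZ\times\zero$ for
$\log b\le t<\log a$, and $L_t=\zero$ thereafter.

\section{Preliminary facts about entropy}

A real-valued function $u$ on the subgroups of an Abelian group is \emph{submodular} if
\[ u(K\cap L)+u(K+L)\le u(K)+u(L)\quad\text{for all subgroups } K,L. \]
Since $(K+L)/L\cong K/(K\cap L)$, this holds with equality for $u(K)=\log|K|$ in a finite group, and
for $u(K)=\Rank(K)$ in a finitely generated group.

Fix a random element $X$ of $G$. For $K\le G$ let
\[ h(K)=\Ent(X+K) \]
be the entropy of the image of $X$ in $G/K$. Thus $h(\zero)=\Ent(X)$, $h(G)=0$, and
$h(\ker\phi)=\Ent(\phi(X))$ for every homomorphism $\phi$.

\begin{lemma}\label{lemma:h}
The function $h$ takes finitely many values, is nonincreasing, and is submodular.
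For every finite subgroup $M$,
\begin{equation}\label{fiber} h(\zero)\le h(M)+\log|M|. \end{equation}
\end{lemma}

\begin{proof}
The number $h(K)$ depends only on how the cosets of $K$ partition the finite range of $X$.
Enlarging $K$ coarsens this partition, and so cannot increase $h$.
The pair $(X+K,X+L)$ and the coset $X+(K\cap L)$ determine one another, while $X+K+L$ is
a function of either member of the pair. Since conditioning reduces entropy,
\begin{align*}
h(K\cap L)-h(L)&=\Ent(X+K\mid X+L)\\
&\le\Ent(X+K\mid X+K+L)=h(K)-h(K+L).
\end{align*}
Finally, $h(\zero)-h(M)=\Ent(X\mid X+M)\le\log|M|$ because each coset of $M$ has $|M|$ elements.
\end{proof}

\begin{lemma}\label{lemma:jensen}
Let $Y$ be a random element of a set $S$, let $f:S\to[0,\infty)$ satisfy $f(Y)>0$, and let
$\sigma\in[0,1]$. Then
\[ \sigma\Ent(Y)+\EE\log f(Y)\le\log\norm{f}_{1/\sigma}. \]
\end{lemma}

\begin{proof}
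This is clear for $\sigma=0$. For $\sigma>0$, let $q$ be the probability mass function of $Y$.
The left side equals $\sigma\,\EE\log\big(f(Y)^{1/\sigma}/q(Y)\big)$, which is at most
$\sigma\log\sum_y f(y)^{1/\sigma}$ by Jensen's inequality.
\end{proof}

\section{Penalization}

The subgroups in Proposition~\ref{prop:replace} are obtained by minimizing $h$ with a penalty for size.

\begin{lemma}\label{lemma:key}
Let $\Gamma\le G$, and let $r$ be a nondecreasing submodular function on the subgroups of $\Gamma$
which takes finitely many values. For $K\le\Gamma$ and $t\ge0$ set
\[ \mu_K(t)=\min_{M\le K}\big(h(M)+t\,r(M)\big). \]
There is a step family $(\Gamma_t)_{t\ge0}$ of subgroups of $\Gamma$ such that for all
$K\le\Gamma$ and $b\ge0$,
\begin{equation}\label{key}
\mu_K(b)-h(K)\le\int_0^b r(\Gamma_t\cap K)\,dt,
\end{equation}
with equality when $K=\Gamma$.
\end{lemma}

\begin{proof}
Each $\mu_K$ is a minimum of finitely many affine functions of $t$, so it is continuous and
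piecewise affine. Since $h$ is nonincreasing, $\mu_K(0)=h(K)$. The left side of \eqref{key} is
therefore $\int_0^b\mu_K'(t)\,dt$. At any $t>0$ where $\mu_K$ is differentiable,
\begin{equation}\label{slope}
\mu_K'(t)=r(M)\quad\text{for every $M\le K$ which attains $\mu_K(t)$},
\end{equation}
because the affine function associated to $M$ majorizes $\mu_K$ and agrees with it at $t$.

Let $\Gamma_t$ attain $\mu_\Gamma(t)$, the same subgroup being used throughout each affine
piece of $\mu_\Gamma$. Then \eqref{slope} gives equality in \eqref{key} for $K=\Gamma$.

Now let $K\le\Gamma$, let $t>0$ be a point of differentiability of $\mu_K$, and let $M\le K$
attain $\mu_K(t)$. The function $u=h+tr$ is submodular, and $\Gamma_t$ minimizes it among all
subgroups of $\Gamma$. Hence
\[ u(\Gamma_t\cap M)\le u(M)+u(\Gamma_t)-u(\Gamma_t+M)\le u(M). \]
So $\Gamma_t\cap M$ also attains $\mu_K(t)$, and \eqref{slope} gives
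$\mu_K'(t)=r(\Gamma_t\cap M)\le r(\Gamma_t\cap K)$. Integration yields \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
We may replace $G$ by the subgroup generated by the values of $X$. Then $G$ is finitely
generated, and its torsion subgroup $T$ is finite.

Apply Lemma~\ref{lemma:key} with $\Gamma=T$ and $r(M)=\log|M|$, and call the resulting
family $(F_t)$. For any $K\le G$, \eqref{fiber} shows that $\mu_{K\cap T}(1)=h(\zero)$. Thus
\begin{equation}\label{torsion}
h(\zero)-h(K\cap T)\le\int_0^1\log|F_t\cap K|\,dt.
\end{equation}

Apply it again with $\Gamma=G$ and $r(M)=\Rank(M)$, and call the resulting family $(L_t)$.
This time $\mu_K(\tau)=h(K\cap T)$. Indeed, $K\cap T$ is the largest subgroup of $K$ of rank
zero, while a subgroup of positive rank incurs a penalty of at least
$\tau=h(\zero)\ge h(K\cap T)$. Thus
\begin{equation}\label{free}
h(K\cap T)-h(K)\le\int_0^\tau\Rank(L_t\cap K)\,dt.
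\end{equation}

For $K=G$ both \eqref{torsion} and \eqref{free} are equalities, and their sum is
\begin{equation}\label{identity}
\Ent(X)=\int_0^1\log|F_t|\,dt+\int_0^\tau\Rank(L_t)\,dt.
\end{equation}
For $K=\ker\phi$ their sum is
\[
\Ent(X)-\Ent(\phi(X))\le\int_0^1\log|F_t\cap K|\,dt+\int_0^\tau\Rank(L_t\cap K)\,dt.
\]
Subtracting this from \eqref{identity} gives \eqref{replace}, since
$\phi(M)\cong M/(M\cap K)$ for every $M\le G$.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of \eqref{BequalsA}]
For a finite subgroup $F\le G$, take $f_j$ to be the indicator function of $\phi_j(F)$.
The left side of \eqref{main} is then at least $|F|$, and
$\norm{f_j}_{1/s_j}=|\phi_j(F)|^{s_j}$. Hence $\Bbest(\scriptg,s)\ge\Abest(\scriptg,s)$.

For the reverse inequality, let $s\in\scriptp(\scriptg)$ and assume, as we may, that
$\Abest(\scriptg,s)<\infty$. By Proposition~\ref{prop:replace}, every random element $X$ of $G$ satisfies
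\begin{equation}\label{entropic}
\begin{split}
&\Ent(X)-\sum_j s_j\Ent(\phi_j(X))\\
&\quad\le\int_0^1\log A(F_t,s)\,dt
+\int_0^\tau\Big(\Rank(L_t)-\sum_j s_j\Rank(\phi_j(L_t))\Big)\,dt\\
&\quad\le\log\Abest(\scriptg,s).
\end{split}
\end{equation}

Given nonnegative $f_j\in L^{1/s_j}(G_j)$, put $w(x)=\prod_j f_j(\phi_j(x))$. Let $E\subset G$
be any nonempty finite set on which $w>0$; if there is none, \eqref{main} is trivial.
Set $Z=\sum_{x\in E}w(x)$, and let $X$ take each value $x\in E$ with probability $w(x)/Z$.
By \eqref{entropic} and Lemma~\ref{lemma:jensen},
\begin{align*}
\log Z&=\Ent(X)+\EE\log w(X)\\
&\le\log\Abest(\scriptg,s)+\sum_j\Big(s_j\Ent(\phi_j(X))+\EE\log f_j(\phi_j(X))\Big)\\
&\le\log\Abest(\scriptg,s)+\sum_j\log\norm{f_j}_{1/s_j}.
\end{align*}
Taking the supremum over $E$ gives \eqref{main} with $C=\Abest(\scriptg,s)$.
\end{proof}

The remaining assertion of Theorem~\ref{thm:main} follows from the usual test on
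subgroups and boxes, as in \cite{BCCT10,CDKSY}.

\begin{proof}[Proof of the converse]
Assume \eqref{sets}. Letting $E$ range over finite subgroups shows that $C\ge\Abest(\scriptg,s)$.
Let $L\le G$ have finite rank $d$, and choose $e_1,\dots,e_d\in L$ linearly independent over $\ZZ$.
For each positive integer $N$ the set
\[ E_N=\Big\{\sum_{i=1}^d n_ie_i:\ n_i\in\{1,\dots,N\}\Big\} \]
has $N^d$ elements. The group generated by $\phi_j(e_1),\dots,\phi_j(e_d)$ is isomorphic to
$\ZZ^{d_j}\times T_j$, with $T_j$ finite and $d_j\le\Rank(\phi_j(L))$. The
$\ZZ^{d_j}$-coordinates of the elements of $\phi_j(E_N)$ are $O(N)$, so $|\phi_j(E_N)|=O(N^{d_j})$.
Applying \eqref{sets} to $E_N$ and letting $N\to\infty$, we obtain
\[ d\le\sum_j s_jd_j\le\sum_j s_j\Rank(\phi_j(L)). \]
Thus $s\in\scriptp(\scriptg)$.
\end{proof}

\end{document}
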